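\documentclass[10pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\title[Harish-Chandra descent without slices]{Generalized Harish-Chandra descent without the slice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harish-Chandra descent, equivariant distributions, closed orbits.
\\ \indent MSC Classes: 20G25, 46F10, 14L24, 14L30}

\begin{abstract}
Aizenbud and Gourevitch reduced the vanishing of equivariant
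distributions on a smooth affine variety with a reductive group
action to their vanishing on the normal spaces to closed orbits.
Their proof rests on Luna's \'etale slice theorem. We give a short
proof that uses no slice theorem and works over every local field
of characteristic zero. Luna's theorem is replaced by a comparison
of Taylor coefficients and a compactness argument on the unit sphere.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Descent, as introduced by Harish-Chandra, studies an invariant
distribution on a reductive group by passing to centralizers of
semisimple elements. Aizenbud and Gourevitch \cite{AG1,AG2} extended
it to actions on smooth affine varieties, and in this form it has
become a standard tool for multiplicity one theorems.

Their proof identifies a neighborhood of a closed orbit with an open
subset of its normal bundle, which requires Luna's theorem. However,
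to pull back a distribution one needs only an equivariant
\emph{local} isomorphism, injective or not. We show that such a map
is supplied by the ordinary inverse function theorem.

\subsection{Main results}$ $\\
We give a new proof of \cite[Theorem 3.1.1]{AG1}, which is Theorem
\ref{Main} below.

\begin{theorem*}
Let $F$ be a local field of characteristic zero, $G$ a reductive
$F$-group, $X$ a smooth affine $G$-variety over $F$ and $\chi$ a
character of $G(F)$. Assume that, whenever $x\in X(F)$ has a closed
orbit, every $(G_x(F),\chi)$-equivariant distribution on the normal
space to this orbit at $x$ vanishes. Then every
$(G(F),\chi)$-equivariant distribution on $X(F)$ vanishes.
\end{theorem*}

The proof comes from two observations.
\begin{itemize}
\item Invert an equivariant chart $X\to T_xX$ near $x$. The
homogeneous terms of the Taylor series of the inverse are
$G_x(F)$-equivariant polynomials. Hence the series converges on an
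\emph{invariant} neighborhood of $0$, and its sum is equivariant
(Lemma \ref{Exp}).
\item Every invariant neighborhood of $0$ in a representation
carries an invariant cut-off function. This is seen by rescaling
almost shortest vectors of orbits to the unit sphere (Lemma
\ref{Cut}).
\end{itemize}
We pull the distribution back to the normal bundle by the first
observation, cut it off by the second, and pass to a fiber. The
argument also covers open subgroups of $G(F)$ (Theorem \ref{Open}).

\subsection{Related works}$ $\\
The only earlier proof that we know is the one in \cite{AG1} and in
its published version \cite{AG2}. For recent applications of the
theorem see \cite{Ge,LLX}. That proof starts from the \'etale slice
theorem \cite{Lun1} and converts it into a statement about
$F$-points \cite[Theorem 2.3.17]{AG2}, by inverting \'etale maps
between possibly singular quotient varieties. Both steps are absent
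here. We keep its outline: choose a closed orbit, cut off by a
function of invariant polynomials, and apply Frobenius reciprocity.

No new outside input takes the place of Luna's theorem. Beyond
textbook facts we quote two results, neither of which depends on it.
The first is Matsushima's theorem, which is a prerequisite of the
slice theorem. The second is Kempf's theorem. We use it only to find
a Zariski closed orbit meeting the closure of a $G(F)$-orbit, a fact
that the earlier proof needs as well. Both concern a single orbit
and say nothing about its neighborhoods or about distributions.

Our two lemmas have precedents. The chart in Lemma \ref{Exp} is the
one with which Luna's construction begins, and equivariance of Taylor
terms is a classical device in linearization problems, cf.\
\cite{GS}. Over $\C$, Heinzner and Koras continue holomorphic maps
equivariantly by another method, orbital convexity; see
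\cite[\S 1.1]{Sja}. The inclusion established in the proof of Lemma
\ref{Cut} is known over $\R$ and $\C$ (cf.\ \cite{Lun2,RS}), and
related $p$-adic results appear in \cite{Bre}. Our argument for it
is a crude form of the method of minimal vectors of Kempf and Ness
\cite{KN}. What we contribute is the observation that these
elementary arguments suffice for descent, over all $F$ at once.

We do not treat the further variants in \cite{AG1}, namely the
inductive version and the versions for Schwartz distributions and
vector systems.

\subsection{Structure of the paper}$ $\\
Section \ref{Prel} fixes notation and lists the facts that we quote.
Section \ref{SecDescent} contains the two lemmas and the proof of
the theorem. Appendix \ref{AppFrob} recalls the proof of the case of
Frobenius reciprocity that we use.

\section{Preliminaries and notations}\label{Prel}

\begin{itemize}
\item $F$ is a local field of characteristic zero. Varieties,
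algebraic groups and their actions are defined over $F$. Reductive
groups may be disconnected.
\item A representation of an algebraic group is a finite dimensional
$F$-vector space with an algebraic linear action. Characters are
continuous homomorphisms to $\C^\times$.
\item Sets of $F$-points carry the analytic topology. Manifolds and
analytic maps are $F$-analytic. For these notions and for the inverse
function theorem see \cite[Part II, Chapters II--IV]{Ser}.
\item Let $G$ act on $X$ and let $x\in X(F)$. We write $G_x$ for the
stabilizer, and $\g$, $\g_x$ for the Lie algebras of $G(F)$,
$G_x(F)$. The point $x$ is \textbf{$G$-semisimple} if $Gx$ is Zariski
closed. For smooth $X$, the \textbf{normal space} at $x$ is the
representation $N_x:=T_xX(F)/\g x$ of $G_x$.
\end{itemize}

\subsection{Preliminaries on reductive groups}$ $\\
Let $G$ be a reductive group and $X$ an affine $G$-variety. We use
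the following basic facts freely (see \cite[Chapter 1]{MFK}).
Representations of $G$ are completely reducible. The variety $X$ has
a closed equivariant embedding into a representation. The algebra
$\cO(X)^G$ is finitely generated and separates Zariski closed orbits,
so the Zariski closure of any orbit contains exactly one closed orbit.

Note also that $G(F)$ is unimodular, because
$\det\circ\operatorname{Ad}$ is trivial on the identity component
$G^0$ and therefore has finite image.

\begin{theorem}[Matsushima; \cite{Mat,Ric}]\label{Matsushima}
The stabilizer of a $G$-semisimple point is reductive.
\end{theorem}

\begin{theorem}[Kempf; {\cite[Theorem 4.2 and Corollary 4.3]{Kem}}]\label{Kempf}
Let $y\in X(F)$, and let $Z\subset X$ be a closed $G$-invariant
subvariety, defined over $F$, that meets the Zariski closure of $Gy$.
Then there is a homomorphism $\lambda:\mathbb G_m\to G$, defined over
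$F$, such that $\lim_{t\to0}\lambda(t)y$ exists and lies in $Z$.
\end{theorem}

The disconnected case follows from the connected one, since $Z$ also
meets the Zariski closure of $G^0y$.

\begin{corollary}\label{Closure}
For every $y\in X(F)$, the closure of $G(F)y$ in $X(F)$ contains a
$G$-semisimple point.
\end{corollary}
\begin{proof}
Take for $Z$ the closed orbit in the Zariski closure of $Gy$. Being
unique, it is Galois stable and hence defined over $F$.
\end{proof}

\subsection{Preliminaries on distributions}$ $\\
For non-archimedean $F$, a \textbf{smooth} function means a locally
constant one. For a manifold $M$, let $\cD(M)$ be the space of linear
functionals on $C_c^\infty(M)$, required to be continuous if $F$ is
archimedean. If a group $K$ acts on $M$ and $\chi$ is a character of
$K$, put
$$\cD(M)^{K,\chi}:=\{\xi\in\cD(M)\mid \xi(f\circ k)=\chi(k)\xi(f)
\text{ for all }k\in K,\ f\in C_c^\infty(M)\}.$$
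The opposite convention merely replaces $\chi$ by $\chi^{-1}$
throughout.

Distributions form a sheaf. Therefore any local isomorphism
$b:M'\to M$, injective or not, defines a pullback
$b^*:\cD(M)\to\cD(M')$ with $\Supp b^*\xi=b^{-1}(\Supp\xi)$. If $b$
is $K$-equivariant, then $b^*$ preserves $(K,\chi)$-equivariance.

\begin{notation}
Let $K$ be an analytic group and $L$ a closed analytic subgroup,
acting linearly and analytically on a finite dimensional $F$-vector
space $N$. We write $K\times_LN$ for the quotient of $K\times N$ by
the action $l(k,v)=(kl^{-1},lv)$, and $[k,v]$ for the class of
$(k,v)$. This is a $K$-equivariant vector bundle over $K/L$ with
fiber $N$. Its $K$-invariant open subsets are the sets
$K\times_L\Omega$, where $\Omega\subset N$ is open and $L$-invariant.
\end{notation}

\begin{proposition}[Frobenius reciprocity]\label{Frob}
Assume that $K$ and $L$ are unimodular, and let $\chi$ be a character
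of $K$. If $\cD(K\times_LN)^{K,\chi}\ne0$, then
$\cD(N)^{L,\chi}\neq0$.
\end{proposition}

This is standard, cf.\ \cite[\S 1.5]{Ber}. A proof is included in
Appendix \ref{AppFrob}.

\section{Generalized Harish-Chandra descent}\label{SecDescent}

\subsection{The descent theorem}

\begin{theorem}\label{Main}
Let $G$ be a reductive group, $X$ a smooth affine $G$-variety and
$\chi$ a character of $G(F)$. If $\cD(N_x)^{G_x(F),\chi}=0$ for every
$G$-semisimple $x\in X(F)$, then $$\cD(X(F))^{G(F),\chi}=0.$$
\end{theorem}

\begin{remark}
The $G(F)$-orbits in $(Gx)(F)$ are open, since the orbit maps are
submersions, and hence they are also closed. So $G(F)x$ is closed in
$X(F)$ for $G$-semisimple $x$. Thus Theorem \ref{Main} gives the
statement in the introduction, whichever topology is used there to
define closed orbits.
\end{remark}

The proof is based on two lemmas.

\begin{lemma}\label{Exp}
Let $H$ be a reductive group, $X$ a smooth affine $H$-variety and
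$x\in X(F)$ a fixed point. Put $T:=T_xX(F)$. Then there are an
$H(F)$-invariant open neighborhood $W\subset T$ of $0$ and an
$H(F)$-equivariant analytic map $e:W\to X(F)$ with $e(0)=x$ and
$d_0e=\mathrm{Id}$.
\end{lemma}

\begin{proof}
Embed $X$ into a representation $V$ of $H$ and choose an equivariant
linear projection $p:V\to T$. The map $\phi:X(F)\to T$ given by
$\phi(y):=p(y-x)$ is equivariant, and $d_x\phi=\mathrm{Id}$. By the
inverse function theorem, $\phi$ maps an open neighborhood $U$ of $x$
isomorphically onto an open neighborhood of $0$. On a small open ball
$B$ around $0$, the inverse map $s$ is the sum of its Taylor series:
$$s(v)=\sum_{j\ge0}P_j(v),$$
where $P_j:T\to V$ is a homogeneous polynomial map of degree $j$.

Fix $h\in H(F)$. For $v$ close enough to $0$, the points $s(hv)$ and
$hs(v)$ both lie in $U$ and are both sent to $hv$ by $\phi$, so they
coincide. Comparing terms of degree $j$, we get
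$$P_j(hv)=hP_j(v).$$
This is an identity of polynomials, so it holds for \emph{all}
$v\in T$. Consequently, for all $h\in H(F)$ and $v\in B$, the series
$\sum_jP_j(hv)$ converges to $hs(v)\in X(F)$. Thus $e:=\sum_jP_j$ is
an equivariant map from $W:=H(F)B$ to $X(F)$ that extends $s|_B$. It
is analytic, since on $hB$ it equals $h\circ s\circ h^{-1}$.
\end{proof}

\begin{lemma}\label{Cut}
Let $N$ be a representation of a reductive group $H$, and let
$\Omega\subset N$ be an $H(F)$-invariant open neighborhood of $0$.
Then there is a smooth $H(F)$-invariant function $\theta$ on $N$ such
that $\theta=1$ near $0$ and $\Supp\theta\subset\Omega$.
\end{lemma}

\begin{proof}
Let $q_1,\dots,q_r$ be homogeneous generators of $\cO(N)^H$ of
positive degrees, and put $q:=(q_1,\dots,q_r):N\to F^r$. It suffices
to find a compact neighborhood $C$ of $0$ in $F^r$ with
$$q^{-1}(C)\subset\Omega.$$
Indeed, we can then take $\theta:=\beta\circ q$, where $\beta$ is
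smooth, supported in $C$ and equal to $1$ near $0$.

Suppose that there is no such $C$. Then there are vectors
$v_n\notin\Omega$ with $q(v_n)\to0$. Let $\|\cdot\|$ be the maximum
norm in some basis of $N$, and choose $\delta>0$ such that $\Omega$
contains all vectors of norm less than $\delta$. The orbit $H(F)v_n$
misses $\Omega$, so the infimum of the norm on it is at least
$\delta$. Moving $v_n$ inside its orbit, we may therefore assume that
$$\|hv_n\|\ge\tfrac12\|v_n\|\quad\text{for all }h\in H(F).$$

Choose $t_n\in F$ with $|t_n|=\|v_n\|\geq\delta$. The unit sphere is
compact, so after passing to a subsequence $v_n/t_n$ converges to
some $u\in N$. Then
$$q_i(u)=\lim_n t_n^{-\deg q_i}q_i(v_n)=0\ \text{ for all }i,
\qquad \|hu\|\ge\tfrac12\ \text{ for all }h\in H(F).$$
By Corollary \ref{Closure}, the closure of $H(F)u$ contains an
$H$-semisimple vector $w$. By continuity $q(w)=0$ and
$\|w\|\ge\frac12$. So $Hw$ and $\{0\}$ are distinct closed orbits
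that are not separated by invariants, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Suppose that $0\ne\xi\in\cD(X(F))^{G(F),\chi}$. The support of $\xi$
is non-empty, closed and invariant, so by Corollary \ref{Closure} it
contains a $G$-semisimple point $x$. By Theorem \ref{Matsushima} the
group $H:=G_x$ is reductive. Choose an $H$-invariant decomposition
$T_xX(F)=\g x\oplus N$, so that $N\cong N_x$, and put
$Y:=G(F)\times_{H(F)}N$.

Let $e:W\to X(F)$ be given by Lemma \ref{Exp}. The formula
$$b([g,v]):=g\,e(v)$$
defines a $G(F)$-equivariant analytic map from
$G(F)\times_{H(F)}(N\cap W)$ to $X(F)$. It sends $[1,0]$ to $x$, and
its differential there is the natural isomorphism
$\g/\g_x\oplus N\to\g x\oplus N$. The set of points where $db$ is
invertible is open and $G(F)$-invariant. Hence it has the form
$Y':=G(F)\times_{H(F)}\Omega$, where $\Omega\subset N$ is an
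invariant open neighborhood of $0$. Restrict $b$ to $Y'$. There it is
a local isomorphism, so we obtain $b^*\xi\in\cD(Y')^{G(F),\chi}$ with
$[1,0]\in\Supp b^*\xi$.

Let $\theta$ be given by Lemma \ref{Cut}. The function
$\Theta([g,v]):=\theta(v)$ on $Y$ is smooth and $G(F)$-invariant, and
its support lies in $Y'$. Hence
$$\zeta(f):=(b^*\xi)(\Theta f),\qquad f\in C_c^\infty(Y),$$
defines an element $\zeta\in\cD(Y)^{G(F),\chi}$. It agrees with
$b^*\xi$ near $[1,0]$, so it is non-zero. Proposition \ref{Frob} now
gives $\cD(N_x)^{G_x(F),\chi}\ne0$, contrary to the assumption.
\end{proof}

\subsection{Open subgroups}$ $\\
The same construction yields \cite[Theorem 3.1.4]{AG1}.

\begin{theorem}\label{Open}
Let $G$ and $X$ be as in Theorem \ref{Main}, and let $\chi$ be a
character of an open subgroup $K\subset G(F)$. If
$\cD(N_x)^{K_x,\chi}=0$ for every $G$-semisimple $x\in X(F)$, then
$\cD(X(F))^{K,\chi}=0$.
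\end{theorem}

\begin{proof}
Suppose that $\xi\in\cD(X(F))^{K,\chi}$ and $y\in\Supp\xi$. Choose a
$G$-semisimple point $x$ in the closure of $G(F)y$. Construct $Y$,
$b$, $\Theta$ and $\zeta$ at $x$ as above; now
$\zeta\in\cD(Y)^{K,\chi}$. The set $b(\{\Theta\ne0\})$ is an open
$G(F)$-invariant neighborhood of $x$, so it contains $y$. Write
$y=b([g,v])$ with $\Theta([g,v])\ne0$. Then $[g,v]\in\Supp\zeta$.

The $K$-orbit of $gH(F)$ in $G(F)/H(F)$ is open, and the part of $Y$
above it is isomorphic to $K\times_{K_{gx}}N_{gx}$. The restriction
of $\zeta$ to this part is non-zero. The groups $K$ and $K_{gx}$ are
open in $G(F)$ and $G_{gx}(F)$ respectively, hence unimodular. By
Proposition \ref{Frob}, $\cD(N_{gx})^{K_{gx},\chi}\ne0$. Since $gx$
is $G$-semisimple, this contradicts the assumption.
\end{proof}

\appendix

\section{Frobenius reciprocity}\label{AppFrob}

\begin{proof}[Proof of Proposition \ref{Frob}]
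For $f\in C_c^\infty(K\times N)$ and $l\in L$ put
$f^l(k,v):=f(kl^{-1},lv)$. Define
$$A:C_c^\infty(K\times N)\to C_c^\infty(K\times_LN),\qquad
(Af)([k,v]):=\int_Lf^l(k,v)\,dl.$$
This is integration along the fibers of a locally trivial principal
$L$-bundle, so it is continuous and, by a partition of unity, onto.
It commutes with $K$, and $A(f^l)=Af$ because $L$ is unimodular. Thus
a non-zero $\zeta\in\cD(K\times_LN)^{K,\chi}$ gives a non-zero
$\Xi:=\zeta\circ A\in\cD(K\times N)^{K,\chi}$ with $\Xi(f^l)=\Xi(f)$.

A left invariant distribution on $K$ is a multiple of the Haar
measure $dk$, so $\cD(K)^{K,\chi}$ is spanned by $\mu:=\chi^{-1}dk$.
Hence for every $\psi\in C_c^\infty(N)$ there is a number
$\eta(\psi)$ such that
$$\Xi(\alpha\otimes\psi)=\mu(\alpha)\,\eta(\psi)
\quad\text{for all }\alpha\in C_c^\infty(K).$$
The products $\alpha\otimes\psi$ span a dense subspace of
$C_c^\infty(K\times N)$ (the whole space if $F$ is non-archimedean),
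so $\eta\ne0$. Now fix $\alpha$ with $\mu(\alpha)=1$. Then
$\eta(\psi)=\Xi(\alpha\otimes\psi)$, so $\eta$ is a distribution.
Since $K$ is unimodular, the value of $\mu$ on the function
$k\mapsto\alpha(kl^{-1})$ is $\chi(l)^{-1}$. Therefore
$$\eta(\psi)=\Xi\big((\alpha\otimes\psi)^l\big)
=\chi(l)^{-1}\eta(\psi\circ l)\quad\text{for all }l\in L,$$
that is, $\eta\in\cD(N)^{L,\chi}$.
\end{proof}

\end{document}
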